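\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\qR}{\mathsf R}
\newcommand{\qC}{\mathsf C}
\newcommand{\qW}{\mathsf W}
\newcommand{\op}{\mathsf o}
\newcommand{\cl}{\mathsf c}

\title{Rewriting Modulo Traced Cartesian Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{traced Cartesian categories, iteration categories, string diagrams,
double pushout rewriting, decidability}

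\begin{document}

\begin{abstract}
Ghica and Kaye showed that rewriting string diagrams modulo traced comonoid
structure is double pushout (DPO) rewriting of hypergraphs. In this paper we
pass to traced \emph{Cartesian} structure, where the laws for copying and
discarding subdiagrams, feedback loops included, are absorbed as well. For every
class of traced Cartesian categories we determine whether their theorem extends
effectively to rewriting modulo the equations of that class. If the class
consists of iteration categories, every rewrite step is a DPO step with a
context of quadratic size. Recognising a step is then NP-complete, unless the
class is trivial, and takes polynomial time for a fixed rule. For every other
class there is a fixed rule whose one-step relation is undecidable. For the
traced Cartesian axioms alone, we nevertheless obtain the quadratic bound for
rules with one output, on all steps that change the unfolding of the term.
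Recognising these steps is PSPACE-complete.
\end{abstract}

\maketitle

\section{Introduction}

String diagrams let us reason in a monoidal theory without mentioning its
structural axioms, and hypergraphs let a machine do the same. For Frobenius
structure~\cite{BGKSZ1}, symmetric monoidal structure~\cite{BGKSZ2} and
commutative (co)monoid structure~\cite{MPZ}, terms modulo the structure are
cospans of hypergraphs, and rewrites modulo the structure are double pushout
(DPO) rewrites. Ghica and Kaye~\cite{GK} proved both statements for
\emph{traced comonoid structure}, which allows forking and feedback. Their
theorem is effective: the context of a rewrite is a pushout complement, and can
be found by a finite search.

The motivating examples in~\cite{GK} are \emph{traced Cartesian}, or dataflow,
categories, in which every morphism can be copied and discarded.
In~\cite{GK,Kaye} these two laws remain outside the structure. They are extra
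rules, to be applied explicitly until the rule of interest matches. We would
like to absorb them too.

There is a choice of how much to absorb. The axioms of traced Cartesian
categories amount to the \emph{Conway identities} for a fixpoint
operator~\cite{Has}, and these do not prove every law of least fixpoints. The
full set of laws defines \emph{iteration categories}~\cite{BEbook}, and
infinitely many theories lie in between~\cite{Esik99}. Equality is well
understood at both ends. In iteration categories it is equality of regular
trees. In traced Cartesian categories it was characterised, and shown to be
decidable, by Bern\'atsky and \'Esik~\cite{BerE}. Rewriting is a different
problem, since it asks for an unknown context that solves two equations at once.
Loops can be unrolled and subterms shared, so there are infinitely many
candidates.

\subsubsection*{Contributions}
We study rewriting modulo the equations valid in an arbitrary class $\V$ of
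traced Cartesian categories, with the notion of step used in~\cite{GK}.

The first contribution extends the rewriting theorem of~\cite{GK} to Cartesian
structure. If $\V$ consists of iteration categories, then every step from $G$ to
$H$ is a DPO step between equivalent graphs whose context has $O(|G||H|)$
internal nodes. For nontrivial $\V$, recognising steps is NP-complete, and takes
polynomial time for each fixed rule (Theorem~\ref{thm:iteration}). Modulo the
traced Cartesian axioms alone, the same bound holds for rules with one output
and steps that change the unfolding, and the problem is PSPACE-complete
(Theorem~\ref{thm:conway}).

The second contribution shows that the hypothesis on $\V$ cannot be weakened. If
even one category in $\V$ is not an iteration category, then there are a rule
and a graph $G$ such that it is undecidable which graphs are reachable from $G$
in \emph{one} step (Theorem~\ref{thm:undecidable}). This applies to the class of
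all traced Cartesian categories, although equality is decidable there. Together
the two results give a dichotomy between polynomial time and undecidability for
all classes $\V$ (Theorem~\ref{thm:main}). In particular, no finite set of laws
of least fixpoints, added to the traced Cartesian axioms, makes one-step
rewriting decidable (Corollary~\ref{cor:finite}).

\section{Cartesian theories and hypergraphs}

Signatures are finite, and every generator has one output. In a Cartesian
setting this loses nothing, since a generator with several outputs can be
replaced by its components. Rules may have any number of outputs.

\begin{defi}[Graph]
A \emph{graph} $G\colon m\to n$ is a partial left-monogamous cospan of
hypergraphs~\cite{GK}. Explicitly, it has a finite set of nodes, $m$ distinct
\emph{inputs} labelled $z_1,\dots,z_m$, and a list of $n$ \emph{outputs}. Every
node that is not an input is either \emph{blank}, or is labelled by a generator
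$f$ and has one \emph{argument} node for each input of $f$. We write $|G|$ for
the number of nodes.
\end{defi}

Composition and trace glue nodes together. A cycle made only of wires becomes a
blank node.

\begin{defi}[Rule, context]
A \emph{rule} is a pair $\ang{L,R}$ of graphs $i\to j$. A \emph{context} is a
graph $C\colon j+m\to i+n$, and
\[ C[L]:=\operatorname{Tr}^i\bigl((L\otimes\mathrm{id}_m)\,;C\bigr). \]
The first $j$ inputs of $C$ are its \emph{holes} $y_1,\dots,y_j$, and the others
are called $z_1,\dots,z_m$. The first $i$ outputs are its \emph{parameters}
$x_1,\dots,x_i$, and the others are its \emph{proper outputs}. A node of $C$ is
\emph{internal} if it is not an input.
\end{defi}

Thus $C[L]$ identifies each hole with an output of $L$, and each input of $L$
with a parameter. Distinct internal nodes of $C$ stay distinct and keep their
labels.

\begin{thm}[{\cite[Secs.\ 4 and 5.2]{GK}}]\label{thm:GK}
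Isomorphism classes of graphs form the traced PROP freely generated by the
signature and a commutative comonoid. There is a traced comonoid DPO rewrite
$G\rightsquigarrow H$ by $\ang{L,R}$, with pushout complement $C$, if and only
if $C$ is a context with $G\cong C[L]$ and $H\cong C[R]$.
\end{thm}

We therefore identify terms with graphs. A \emph{path} is a word of pairs
$(f,k)$. If $v$ is labelled $f$, then $v\cdot(f,k)$ is its $k$th argument, and
otherwise $v\cdot(f,k)$ does not exist. A node is \emph{accessible} if a path
leads to it from an output. The \emph{unfolding} of $v$ is the set of pairs
$(w,\ell)$ such that $v\cdot w$ exists and has label $\ell$, which may be a
generator or an input. The unfolding of a graph is the list of unfoldings of its
outputs.

\subsection{Traced Cartesian categories}

A \emph{traced Cartesian category} is a symmetric traced monoidal category whose
tensor is the categorical product. An \emph{interpretation} in it consists of an
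object $X$ and a morphism $X^k\to X$ for each generator of arity $k$. By
Theorem~\ref{thm:GK}, with the diagonal as the comonoid, it gives each graph
$m\to n$ a value $X^m\to X^n$.

\begin{defi}[Rewriting modulo a class]
Let $\V$ be a class of traced Cartesian categories. We write $G\equiv_\V H$ if
$G$ and $H$ have the same value under every interpretation in every category of
$\V$. Given a rule $\ang{L,R}$, we write $G\Rightarrow_\V H$ if there is a
context $C$ with
\[ G\equiv_\V C[L]\qquad\text{and}\qquad C[R]\equiv_\V H. \]
Such a $C$ is a \emph{witness} of the step. The class of all traced Cartesian
categories is denoted $\Con$. A class is \emph{trivial} if parallel morphisms
are equal in each of its categories.
\end{defi}

By Theorem~\ref{thm:GK}, $G\Rightarrow_\V H$ holds exactly when
$G\equiv_\V G'\rightsquigarrow H'\equiv_\V H$ for some $G'$ and $H'$. What has
to be established is whether these graphs can be found.

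Let $K$ be a finite set. A \emph{substitution of width $K$} assigns to each
generator $f$ of arity $k$ a graph $f^\sharp$, possibly over another signature,
with $k$ groups of inputs and one group of outputs, each group indexed by $K$.
The graph $G^\sharp$ is obtained by replacing each node $v$ by the
\emph{components} $(v,c)$, $c\in K$, and each occurrence of $f$ by $f^\sharp$.

\begin{lem}\label{lem:basic}
The relation $\equiv_\V$ is a congruence with the following properties.
\begin{enumerate}
\item Two graphs are equivalent if and only if they are equivalent at each
output.
\item Deleting the inaccessible nodes other than inputs gives an equivalent
graph.
\item If $G\equiv_\V H$, then $G^\sharp\equiv_\V H^\sharp$ for every
substitution.
\end{enumerate}
\end{lem}
\begin{proof}
Values respect composition, tensor and trace. Property (1) is the universal
property of the product. For (2), the inaccessible part is a morphism into the
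terminal object, so it equals a discard. For (3), an interpretation at $X$ makes
the graphs $f^\sharp$ into an interpretation at $X^K$, under which $G$ has the
value of $G^\sharp$.
\end{proof}

We use (1) and (2) without further comment.

\section{Hypergraphs for traced Cartesian categories}

This section collects what we need about the equivalences $\equiv_\V$. Its
content is essentially known~\cite{BerE,BEbook,Esik17,SP}. Apart from
Theorem~\ref{thm:BE}, we give proofs in the form in which the results are used.

\subsection{Periods}

A \emph{homomorphism} of graphs is a map $\varphi$ of nodes that preserves
inputs, outputs, blank nodes, labels and arguments. It is \emph{aperiodic} if
$v\cdot u^k=v$ for some $k\geq1$ and $\varphi(v\cdot u)=\varphi(v)$ together
imply $v\cdot u=v$. Since traces on a Cartesian category correspond to Conway
operators~\cite{Has}, the description of free Conway theories reads as follows.

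\begin{thm}[\cite{BerE}]\label{thm:BE}
On graphs whose non-input nodes are all accessible, $\equiv_\Con$ is the
equivalence relation generated by aperiodic homomorphisms. Deciding it is
PSPACE-complete.
\end{thm}

If $v\cdot u^t$ exists for all $t$, this sequence ends in a cycle, whose length
is the \emph{period} of $u$ at $v$. Two nodes $v,v'$ with the same unfolding
\emph{have the same periods} if, for all paths $w$ and $u$, the periods of $u$
at $v\cdot w$ and at $v'\cdot w$ agree whenever they exist. A graph is
\emph{counter-free} if all its periods are $1$.

\begin{cor}\label{cor:periods}
$G\equiv_\Con H$ if and only if corresponding outputs have the same unfolding
and the same periods. In particular, counter-free graphs with the same unfolding
are equivalent.
\end{cor}
\begin{proof}
Homomorphisms preserve unfoldings. Let $\varphi$ be aperiodic, let $v$ lie on a
cycle of $u$, and let $k$ be the period of $u$ at $\varphi(v)$. Then $k$ divides
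the period at $v$, and aperiodicity applied to $u^k$ gives $v\cdot u^k=v$. So
$\varphi$ preserves periods. Conversely, if unfoldings and periods agree, the
pairs of nodes reached by a common path from corresponding outputs form,
together with the inputs, a graph whose two projections are aperiodic.
\end{proof}

\begin{exa}
Let $f$ and $f'$ be unary, and consider the rule $\ang{f,f'}$ with the loops
$G=\mu x.f(x)$ and $H=\mu x.f'(f(x))$. Comparing labels shows that a context
giving the right unfoldings has proper output $y$ and parameter $f(y)$. Then
$C[L]$ is $\mu x.f(f(x))$, which has period $2$. So $G$ rewrites to $H$ modulo
the laws of least fixpoints, but not modulo $\Con$.
\end{exa}

\subsection{Automaton identities}

\begin{defi}[Iteration class]
$\V$ is an \emph{iteration class} if any two graphs with the same unfolding are
$\V$-equivalent, over every signature. Equivalently, every member of $\V$ is an
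iteration category~\cite{BEbook,SP}.
\end{defi}

For a finite alphabet $A$, let $F_A$ be a generator with one argument for each
letter and one last argument. We regard a finite complete deterministic
automaton over $A$, with some states chosen as outputs, as a graph with one
input $z$. Each state is labelled $F_A$, and its arguments are its successors
followed by $z$. Let $\Omega_A$ be the automaton with one state.

Let $T_N$ be the set of all maps from $[N]=\{1,\dots,N\}$ to itself, written on
the right. Let $Q_N$ be the automaton over $T_N$ with states $[N]$ and
transitions $\xi\cdot s=\xi s$. The class $\V$ \emph{satisfies $I_N$} if $Q_N$,
with any one state as output, is $\V$-equivalent to $\Omega_{T_N}$. An automaton
\emph{contains $Q_N$} if it has distinct accessible states $d_1,\dots,d_N$ and
nonempty words $u_s$, for $s\in T_N$, such that $d_\xi\cdot u_s=d_{\xi s}$ for
all $\xi$ and $s$.

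The next lemma, and the method of proving it by interpreting at a power of an
object, follow \'Esik~\cite{Esik17}.

\begin{lem}\label{lem:automata}\leavevmode
\begin{enumerate}
\item $\V$ is an iteration class if and only if it satisfies $I_N$ for all $N$.
\item If an automaton $D$ over $A$ contains $Q_N$, and each of its outputs is
$\V$-equivalent to $\Omega_A$, then $\V$ satisfies $I_N$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The two sides of $I_N$ have the same unfolding. Conversely, two graphs with
the same unfolding have a common homomorphic image once inaccessible nodes are
deleted. So it suffices to derive $G\equiv_\V G'$ from a homomorphism
$\varphi\colon G\to G'$.

Let $[N]$ be the set of nodes of $G$, and $K$ that of $G'$. For each $c\in K$
and each argument position $k$ of $c$, choose $s_{c,k}\in T_N$ sending every
node of $\varphi^{-1}(c)$ to its $k$th argument. Define output $c$ of
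$F_{T_N}^\sharp$ as follows. If $c$ is labelled $f$, it is an $f$-node whose
$k$th argument is component $c\cdot(f,k)$ of argument $s_{c,k}$. If $c$ is an
input, it is component $c$ of the last argument. Otherwise it is blank. Feed
each input of $G'$ into the corresponding component of $z$, and blanks into the
other components. The components $(v,\varphi(v))$ of $Q_N^\sharp$ now form a
copy of $G$, while $\Omega_{T_N}^\sharp$ is $G'$. Apply
Lemma~\ref{lem:basic}(3) to $I_N$.

(2) Fix $\xi$, and a word $p$ leading from an output to $d_\xi$. Let $K$ be the
set of suffixes of $p$ and of the words $u_s$. Let output $aw$ of $F_A^\sharp$
be component $w$ of argument $a$. Let output $\eps$ be an $F_{T_N}$-node, whose
argument $s$ is output $u_s$ and whose last argument is component $\eps$ of the
last argument. In $D^\sharp$ the component $(d,w)$ is identified with
$(d\cdot w,\eps)$. Hence component $p$ of the chosen output is $Q_N$ with output
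$\xi$. Component $p$ of $\Omega_A^\sharp$ is $\Omega_{T_N}$. Apply
Lemma~\ref{lem:basic}(3) again.
\end{proof}

\subsection{Reduced graphs}

Let $\V$ be nontrivial. We call the input labels \emph{observable}. If some
category in $\V$ has two distinct morphisms $1\to X$, we call the generators
observable too. The \emph{observation} $\obs(v)$ consists of the pairs
$(w,\ell)$ in the unfolding of $v$ with $\ell$ observable. Put
\[
f(t_1,\dots,t_k):=\{((f,a)w,\ell)\mid 1\le a\le k,\ (w,\ell)\in t_a\}
\cup\{(\eps,f)\mid f\text{ is observable}\}.
\]
Then, for an input $z$, a blank node $v$, and a node $v'$ labelled $f$ with
arguments $v_1,\dots,v_k$,
\begin{equation}\label{eq:obs}
\obs(z)=\{(\eps,z)\},\qquad \obs(v)=\emptyset,\qquad
\obs(v')=f(\obs(v_1),\dots,\obs(v_k)).
\end{equation}
By induction on the length of paths, these equations have only one solution on
any set of nodes that is closed under taking arguments.

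\begin{lem}\label{lem:obs}
If $\V$ is nontrivial and $G\equiv_\V H$, then corresponding outputs have the
same observation.
\end{lem}
\begin{proof}
Fix $(w,\ell)$ with $\ell$ observable, and let $K$ be the set of suffixes of
$w$. Let output $(f,k)w'$ of $f^\sharp$ be component $w'$ of argument $k$. Let
output $\eps$ be a fresh constant if $f=\ell$, and let all other outputs be
blank. If $\ell$ is an input, feed a fresh variable into its component $\eps$.
Feed blanks into all other components of inputs. Component $w$ of an output is
now the fresh symbol if $(w,\ell)$ lies in its unfolding, and is blank
otherwise.

If a variable were equivalent to a blank, every identity would factor through
the terminal object, and $\V$ would be trivial. If a fresh constant were
equivalent to a blank, no object would have two distinct morphisms from $1$. So
$G$ and $H$ agree on $(w,\ell)$.
\end{proof}

A graph is \emph{reduced} if its non-input nodes are accessible, distinct nodes
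have distinct observations, and a node with empty observation is blank.

\begin{thm}\label{thm:reduced}
Let $\V$ be a nontrivial iteration class. Then $G\equiv_\V H$ if and only if
corresponding outputs have the same observation. Every graph is equivalent to a
reduced graph, which is unique up to isomorphism and computable in polynomial
time.
\end{thm}
\begin{proof}
One direction is Lemma~\ref{lem:obs}. If generators are observable, the other is
the definition of an iteration class. Suppose they are not. The nodes with empty
observation form a subgraph without inputs, whose value is the unique morphism
from $1$ to a power of $X$. They can therefore all be made blank. After this the
observations determine the unfoldings, since a nonempty observation determines
the label of its node.

It also determines the observations of the arguments. So the inputs and the
observations of accessible nodes form a reduced graph equivalent to the given
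one, and every equivalent reduced graph is isomorphic to it. It is computed by a
reachability test followed by automaton minimisation.
\end{proof}

\section{Graph rewriting}

We now bound the witnesses of a step. In both cases below, a pushout complement
is assembled from pairs taken from the two sides of the step.

\subsection{Rewriting with iteration structure}

Fix a nontrivial iteration class $\V$, a rule $\ang{L,R}\colon i\to j$ and
graphs $G,H\colon m\to n$. A \emph{type} is a pair whose first entry is
$\emptyset$, the observation of a node of $G$, or a new symbol $*$, and whose
second entry is chosen likewise for $H$. There are at most $(|G|+2)(|H|+2)$
types. The input $z_k$ is given the type $(\obs(z_k),\obs(z_k))$.

\begin{defi}[Boundary, candidate]
A \emph{boundary} assigns a type to each hole, and assigns to each parameter
either an input of the context or a type. Given a boundary and a set $\Theta$ of
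types, a \emph{definition} of a type $\tau$ over $\Theta$ is the following.
\begin{itemize}
\item If both entries of $\tau$ lie in $\{\emptyset,*\}$, it is a blank node.
\item Otherwise it is a generator $f$ with a list of arguments, each an input of
the context or a member of $\Theta$. In each entry where $\tau$ is not $*$, the
corresponding entries $t_1,\dots,t_k$ of the types of the arguments must not be
$*$, and the entry of $\tau$ must be $f(t_1,\dots,t_k)$.
\end{itemize}
Let $\Theta$ be the largest set of types that all have definitions over
$\Theta$. A \emph{candidate} is a context whose internal nodes are the members
of $\Theta$, each built according to one of its definitions, and whose
parameters are those prescribed by the boundary. Its $k$th proper output must
have as its type the pair of observations of the $k$th outputs of $G$ and $H$.
\end{defi}

\begin{lem}\label{lem:candidate}
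If $G\Rightarrow_\V H$, then there is a boundary that has a candidate, and all
of whose candidates are witnesses.
\end{lem}
\begin{proof}
Let $C$ be a witness. Give a type to each hole and each internal node $v$ of
$C$. The first entry is the observation of $v$ in $C[L]$ if $v$ is accessible
there, and is $*$ otherwise. The second entry is defined likewise from $C[R]$.
This is a type: if $w$ leads to $v$ from an output, then $\obs(v)$ consists of
the pairs $(w',\ell)$ with $(ww',\ell)$ observed at that output, and this set is
empty or is the observation of a node of $G$.

Take the boundary that gives the holes these types. It keeps each parameter that
is an input of $C$, and replaces each other parameter by its type. Arguments of
accessible nodes are accessible, so by~\eqref{eq:obs} the types of the internal
nodes of $C$ have definitions over the set of these types. Hence they lie in
$\Theta$, and a candidate exists.

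Let $C'$ be any candidate. In forming $C[L]$, a hole or an input of $L$ is
resolved by following a chain of wires. The chain ends at a non-input node of
$L$, at some $z_k$, in a cycle, or at an internal node $v$ of $C$. In $C'[L]$ it
is the same chain, except that in the last case it ends at the type of $v$.

Consider the following nodes of $C'[L]$, with the following values.
\begin{itemize}
\item The inputs, with their observations.
\item The members of $\Theta$ whose first entry is not $*$, with that entry.
\item The non-input nodes of $L$ and the wire cycles that are accessible in
$C[L]$, with their observations in $C[L]$.
\end{itemize}
By the conditions on definitions and the description of the chains, this set is
closed under taking arguments, and the values satisfy~\eqref{eq:obs}. They are
therefore the observations in $C'[L]$. The set contains the outputs, so
$C'[L]\equiv_\V G$ by Theorem~\ref{thm:reduced}. In the same way
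$C'[R]\equiv_\V H$.
\end{proof}

\begin{thm}\label{thm:iteration}
Let $\V$ be a nontrivial iteration class. Then $G\Rightarrow_\V H$ if and only
if there is a traced comonoid DPO rewrite $G'\rightsquigarrow H'$ such that $G'$
and $H'$ have the same reduced graphs as $G$ and $H$, and the pushout complement
has at most $(|G|+2)(|H|+2)$ internal nodes. Deciding this is NP-complete if the
signature and the rule are part of the input, and takes polynomial time for each
fixed rule.
\end{thm}
\begin{proof}
The equivalence follows from Theorems~\ref{thm:GK} and~\ref{thm:reduced} and
Lemma~\ref{lem:candidate}.

Given a boundary, we compute $\Theta$ by repeatedly deleting types without a
definition. An entry of $\tau$ outside $\{\emptyset,*\}$ determines $f$, which
occurs in $G$ or $H$. It is then known which entries each argument must have, so
the arguments can be sought independently. Thus we can build a candidate, if
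there is one, and test it, in polynomial time. Guessing the boundary puts the
problem in NP. There are at most $\bigl((|G|+2)(|H|+2)+j+m\bigr)^{i+j}$
boundaries, which is polynomial for a fixed rule.

For hardness, take a formula in conjunctive normal form. Use a binary generator
$p$ and unary generators $f_0$, $f_1$ and $M_k$, one $M_k$ for each clause. The
rule has an input $x_*$, an input $x_v$ for each variable, and an output for
each occurrence of a literal in a clause. For an occurrence in clause $k$, this
output is $M_k(x_*)$ in $R$. In $L$ it is $p(f_0(x_*),x_v)$ for the literal $v$,
and $p(x_v,f_1(x_*))$ for $\neg v$. Let the $k$th outputs of $G$ and $H$ be
$p(f_0(z),f_1(z))$ and $M_k(z)$.

The $k$th proper output of a witness has different labels on the two sides, so
it is the hole of a literal of clause $k$. In $C[L]$ the parameter $x_v$ then
has the observation of $f_1(z)$ if the literal is $v$, and that of $f_0(z)$ if
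it is $\neg v$. The chosen literals are thus consistent. Conversely, a
satisfying assignment gives a witness of this form.
\end{proof}

\subsection{Rewriting with Conway structure}

Modulo $\Con$ we cannot merge nodes of the same type, since this may change
periods. For a rule with one output we can instead use the fact that the
unfoldings locate the hole.

\begin{thm}\label{thm:conway}
Let $\ang{L,R}$ have one output, and let $G$ and $H$ have different unfoldings.
If $G\Rightarrow_\Con H$, then there is a witness with at most $|G||H|+|G|+|H|$
internal nodes. Deciding such steps, with the signature and the rule as part of
the input, is PSPACE-complete.
\end{thm}
\begin{proof}
Let $C$ be a witness, with hole $y$. For a node $v$ of $C$, let $U(v)$ be the
pair of its unfoldings in $C[L]$ and $C[R]$. Let $\delta(v)\le\infty$ be the
length of a shortest path on which these two differ. Then $\delta(v)$ is
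$\delta(y)$ plus the distance from $v$ to $y$ in $C$. Some proper output has
finite $\delta$. Hence $y$ is reachable from a proper output, $\delta(y)$ is
finite, and $y$ is the only node $v$ with $U(v)=U(y)$.

Say that $L$ \emph{uses} the parameter $x_a$ if input $a$ is accessible in $L$.
In that case $x_a$ is accessible in $C[L]$. Otherwise the choice of $x_a$ has no
effect on the accessible part of $C[L]$. The same holds for $R$. Redirect the
parameters used by neither side to $y$.

Adjoin to $C$ copies of $G$ and $H$, sharing the inputs $z_k$. Suppose that only
$L$ uses $x_a$. Choose a path from an output to $x_a$ in $C[L]$, and redirect
$x_a$ to the node $q$ that this path reaches in the copy of $G$. By
Corollary~\ref{cor:periods}, $q$ has the same unfolding and periods as the old
$x_a$. A path in the new $C[L]$ either avoids the redirected wire, or continues
in $G$ from $q$ after first crossing it. So the unfoldings and periods of the
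outputs are unchanged. Treat the parameters used only by $R$ symmetrically.

Next adjoin a graph $\Pi$ on the pairs of nodes of $G$ and $H$. A pair whose
unfoldings are $U(y)$ is identified with $y$, and $(z_k,z_k)$ is identified with
$z_k$. Any other pair with a common generator label gets that label and
componentwise arguments. The remaining pairs are blank.

Let $v$ be a proper output or a parameter used by both sides. Choose paths from
outputs to $v$ in $C[L]$ and in $C[R]$, and let $q$ and $q'$ be the nodes that
they reach in $G$ and $H$. For every path $w$ from $v$ in $C$, the pair
$(q\cdot w,q'\cdot w)$ has unfoldings $U(v\cdot w)$. It is therefore identified
with $y$ exactly when $v\cdot w=y$. It follows that $v$ in $C$ and $(q,q')$ in
$\Pi$ have the same unfolding. They also have the same periods: an ultimately
periodic path from $v$ that stays in $C$ has the same period in $C$, $C[L]$ and
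$C[R]$, hence in $G$ and $H$, and hence in $\Pi$. By
Corollary~\ref{cor:periods}, redirecting each such $v$ to its $(q,q')$ gives an
equivalent context. The old internal nodes can now be deleted, which proves the
bound.

Guessing a context of this size and applying Theorem~\ref{thm:BE} takes
polynomial space. For hardness, let $f$ and $f'$ be constants that do not occur
in $G_1$ or $G_2$. Under the rule $\ang{f,f'}$ we have
$G_1\otimes f\Rightarrow_\Con G_2\otimes f'$ exactly when $G_1\equiv_\Con G_2$,
because in a witness the hole can be reached only from the last proper output.
\end{proof}

\begin{rem}
Suppose that the outputs of $L$ and $R$ are labelled by different generators.
Then every context whose hole is reachable from a proper output changes the
unfolding, and the remaining steps are exactly the equivalences
$G\equiv_\Con H$. For such a rule the whole relation $\Rightarrow_\Con$ is in
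PSPACE.
\end{rem}

\section{Rewriting without iteration structure}

Let $\V$ be a class that is not an iteration class. It is nontrivial, and by
Lemma~\ref{lem:automata}(1) we may fix $N\ge2$ such that $\V$ does not satisfy
$I_N$.

We use the two sides of a rule for different purposes. The equation
$C[R]\equiv_\V H$ prescribes the shape of $C$, but leaves a choice between holes
at certain places. The equation $C[L]\equiv_\V G$ connects the holes back to the
parameters, and forbids the resulting automaton to contain $Q_N$. A path that
crosses a hole forgets everything except which hole it crossed. The choices made
by $C$ can therefore be read as answers to questions about factors of a word. We
arrange that inconsistent answers produce a copy of $Q_N$.

\subsection{Switching systems}

We use the standard fact that the minimal automaton of a star-free language is
counter-free~\cite{MP}.

\begin{defi}[Switching system]
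A \emph{switching system} consists of a finite alphabet $A$, a finite set $B$ of
\emph{ports} partitioned into \emph{classes}, and a star-free language
$P_{b,\kappa}\subseteq A^+$ for each port $b$ and class $\kappa$. For fixed $b$
these languages must be disjoint, and their union $P_b$ must be prefix-free.

A \emph{solution} splits each $P_{b,\kappa}$ into disjoint star-free languages
$P_{b,b'}$, for $b'\in\kappa$. A \emph{run} of a solution on a two-sided
infinite word is a factorisation $\cdots w_{-1}w_0w_1\cdots$ with ports $b_t$ at
the cuts, such that $w_t\in P_{b_t,b_{t+1}}$. Two runs \emph{meet} if they have
a cut at the same position with the same port. A solution is \emph{good} if, for
every $u\in A^+$, every periodic run on $\cdots uuu\cdots$ meets its translate
by $|u|$.
\end{defi}

We turn a switching system into a rewriting problem. The signature consists of
$F_A$ and unary \emph{markers} $M_\kappa$ and $M'_b$. The rule has inputs $x_*$
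and $x_b$, and outputs $y_b$ and $y'_b$, for $b\in B$. Writing $[b]$ for the
class of $b$, it is
\[
L\colon\quad y_b=y'_b=x_b,\qquad\qquad
R\colon\quad y_b=M_{[b]}(x_*),\quad y'_b=M'_b(x_b).
\]
The graphs $G$ and $H$ have one input $z$ and one output for each port. Every
output of $G$ is $\Omega_A$.

For each port $b$, let $H_b$ have as its states the tuples of residuals
$(w^{-1}P_{b,\kappa})_\kappa$, where $w$ has no prefix in $P_b$. The initial
state is that of $w=\eps$. The letter $a$ leads from the tuple of $w$ to that of
$wa$, unless $wa\in P_{b,\kappa}$ for some $\kappa$, in which case it
\emph{exits} to $\kappa$. In $H$, each state is an $F_A$-node with last argument
$z$, and an exit to $\kappa$ leads to a node $M_\kappa(z)$. Output $b$ of $H$ is
$M'_b$ applied to the initial state of $H_b$. The graph $H$ is counter-free.
Note that the rule and $G$ depend only on $A$, $B$ and the classes.

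\begin{lem}\label{lem:good}
If the system has a good solution, then $G\Rightarrow_\Con H$.
\end{lem}
\begin{proof}
Build $C_b$ from the languages $P_{b,b'}$ as $H_b$ was built from the
$P_{b,\kappa}$, and let an exit to $b'$ lead to the hole $y_{b'}$. Let $C$ be
the union of the $C_b$, with $x_b$ the initial state of $C_b$, with $x_*=z$, and
with $y'_b$ as proper output $b$. Then $C[R]$ is counter-free and has the
unfolding of $H$. The graph $C[L]$ is an automaton, so it has the unfolding of
$G$. By Corollary~\ref{cor:periods} it remains to show that it is counter-free.

Let $d\cdot u^k=d$ with $u\neq\eps$ and $k\ge1$. If this cycle uses no exit,
then it lies in one $C_b$, and $d\cdot u=d$. Otherwise repeating it gives a
periodic run on $\cdots uuu\cdots$. This run meets its translate, so
$d\cdot u^t=d\cdot u^{t+1}$ for all large $t$. Taking $t$ to be a multiple of
$k$ gives $d=d\cdot u$.
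\end{proof}

Call a context $C$ \emph{admissible} if $C[L]$ and $C[R]$ have the unfoldings of
$G$ and $H$, and the accessible part of $C[L]$, which is then an automaton, does
not contain $Q_N$. This property is decidable, by computing the transition
semigroup.

\begin{lem}\label{lem:admissible}
Every witness of $G\Rightarrow_\V H$ is admissible.
\end{lem}
\begin{proof}
Every node of $G$ and $H$ has a path to $z$, and the paths to $z$ record the
labels of the nodes that they cross. So Lemma~\ref{lem:obs} shows that the
unfoldings agree. Since $\V$ does not satisfy $I_N$,
Lemma~\ref{lem:automata}(2) gives the second condition.
\end{proof}

\begin{lem}\label{lem:shape}
Let $C$ be admissible, and let $d_b$ be output $b$ of $C[L]$.
\begin{enumerate}
\item If $w\in P_{b,\kappa}$, then $d_b\cdot w=d_{b'}$ for some $b'\in\kappa$.
\item If $w$ has no prefix in $P_b$, then the tuple
$(w^{-1}P_{b,\kappa})_\kappa$ is determined by the state $d_b\cdot w$ alone.
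\end{enumerate}
\end{lem}
\begin{proof}
An internal node of $C$ that is accessible in $C[L]$ is labelled $F_A$, whereas
every hole is labelled by a marker in $C[R]$. Proper output $b$ is labelled
$M'_b$ in $C[R]$, so it is $y'_b$, and $d_b=x_b$.

Follow $w$ from $x_b$ in $C$. As long as $w$ has no prefix in $P_b$, the node
reached is labelled $F_A$ in $C[R]$, so it is internal. Its unfolding in $C[R]$
is that of the corresponding state of $H_b$, which determines the residuals.
This proves (2). If $w\in P_{b,\kappa}$, the node reached is labelled $M_\kappa$
in $C[R]$ and is accessible in $C[L]$. So it is a hole $y_{b'}$ with
$b'\in\kappa$, and $C[L]$ identifies it with $d_{b'}$.
\end{proof}

\subsection{From counter machines to switching systems}

Fix a deterministic two-counter machine whose sets of accepted and of rejected
inputs are recursively inseparable. Such a machine exists by Minsky's simulation
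of Turing machines~\cite{Minsky}. We put it in the following form. Each control
state has a \emph{side} $e\in\{0,1\}$, which names the \emph{active} counter. A
configuration is $(q,n,m)$, where $n$ is the active counter and $m$ the other.
An instruction increments the active counter, or tests it for zero and
decrements it if it is nonzero, or \emph{swaps} by making the other counter
active. The machine halts in an accepting or a rejecting state. On input $n_0$
it starts in $(q_0,n_0,0)$, where $q_0$ has side $0$.

Let $J=[2N-1]$ and $\Gamma=J\times J$, and write
$\gamma=(\gamma^<,\gamma^>)$ for $\gamma\in\Gamma$. The \emph{data letters} and
the \emph{cells} of side $e$ are
\[
\Delta=\{a,\#_0,\#_1\}\cup\Gamma,\qquad X_e=a^*\,\#_e\,\Gamma\,a^*\,\#_{1-e}.
\]
The cell $a^n\#_e\gamma a^m\#_{1-e}$ stands for the counter values $(n,m)$.

\subsubsection*{Queries}
A \emph{query} $p$ has a prefix-free domain $\dom(p)\subseteq\Delta^+$ and a
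finite set of answers. Let $\mathcal S_e$ be the set of all sets of
non-rejecting states of side $e$. For $e\in\{0,1\}$, $\sigma\in\{<,>\}$ and
$t\in J$, the queries are as follows.
\[
\begin{array}{lll}
\text{query}&\text{domain}&\text{answers}\\ \hline
\qR_e & X_e & S\in\mathcal S_e\\
\qC_e & X_e\Gamma X_e & (\tau,S)\in\{<,=,>\}\times\mathcal S_e\\
\qW_{e,\sigma,t} & X_e(\Gamma X_e)^{t-1} &
   (\tau_1,\dots,\tau_{t-1})\in\{<,=,>\}^{t-1}\\
\mathsf Z_e & \#_e\Gamma a^*\#_{1-e} & \text{a single answer}\\
\mathsf I & a^{n_0}\#_0\Gamma\#_1 & \text{a single answer}
\end{array}
\]
The query $\qR_e$ asks which states occur with given counter values, and $\qC_e$
compares two cells. We call $\qW_{e,\sigma,t}$ a \emph{window query}, and call
its answer $(\sigma,\dots,\sigma)$ \emph{pass}. An \emph{assignment} gives each
query a function from its domain to its answers.

\subsubsection*{Links}
A \emph{link} consists of a \emph{host} query $p$, a \emph{guest} query $p'$,
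languages $\pi$ and $\rho$ with $\pi$ prefix-free and
$\pi\dom(p')\rho\subseteq\dom(p)$, and a condition on pairs of answers. An
assignment \emph{satisfies} the link if, for all $w_0\in\pi$, $w\in\dom(p')$ and
$w_1\in\rho$, the answers of $p$ on $w_0ww_1$ and of $p'$ on $w$ meet the
condition. In the following list, primes mark the answer of the guest, and
$1\le k<t$.
{\small
\[
\begin{array}{clllll}
&\text{host}&\pi&\text{guest}&\rho&\text{condition}\\ \hline
(\mathrm L1)&\qR_0&\eps&\mathsf I&\eps&q_0\in S\\
(\mathrm L2)&\qR_e&\eps&\mathsf Z_e&\eps&
  \text{zero branches lead from $S$ into $S$}\\
(\mathrm L3)&\qR_e&a&\qR_e&\eps&
  \text{increments lead from $S'$ into $S$,}\\
&&&&&\text{decrements from $S$ into $S'$}\\
(\mathrm L4)&\qC_e&\eps&\qR_e&\Gamma X_e&S=S'\\
(\mathrm L5)&\qC_e&a^*\#_e\Gamma&\qR_{1-e}&\Gamma a^*\#_{1-e}&
  \text{if $\tau$ is $=$, swaps lead from $S$ into $S'$}\\
(\mathrm L6)&\qW_{e,\sigma,t}&(X_e\Gamma)^{k-1}&\qC_e&(\Gamma X_e)^{t-k-1}&
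  \tau_k=\tau'
\end{array}
\]}%
We subdivide each of these links. Take two fresh copies $p_1,p_2$ of its guest
$p'$, and make $p_2$ the guest. Add a link with host $p'$ and guest $p_1$, and a
link with host $p_1$ and guest $p_2$. Both have $\pi=\rho=\{\eps\}$ and require
equal answers. This does not change the constraints on the original queries, and
it ensures the following.
\begin{quote}
$(\star)$ Each link joins two distinct queries, and no two links join the same
pair. No guest is a window query, and each guest is linked to at most one window
query.
\end{quote}

\subsubsection*{The system}
Enumerate the two-element subsets of $[N]$ as $\{\xi_k,\eta_k\}$, for
$0\le k<\nu$. The alphabet consists of $\Delta$, the maps $s\in T_N$,
\emph{opening letters} $\op_{k,\lambda}$ and \emph{closing letters}
$\cl_{k,\lambda,\alpha,\alpha'}$. Here $0\le k<\nu$, $\lambda$ is a link, and
$(\alpha,\alpha')$ is a pair of answers that \emph{violates} the condition of
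$\lambda$.

The ports are the queries $p$, the pairs $(p,\alpha)$ of a query and one of its
answers, and the pairs $\ang{k,\xi}$ of a \emph{stage} $0\le k\le\nu$ and a
\emph{track} $\xi\in[N]$. For each $p$ the ports $(p,\alpha)$ form a class, and
all other classes are singletons. The languages $P_{b,\kappa}$ are given by the
following moves, in which $p,p',\pi,\rho$ belong to $\lambda$ whenever $\lambda$
appears.
\[
\begin{array}{clll}
&\text{from}&\text{reading}&\text{to}\\ \hline
(\mathrm M1)&p&\dom(p)&\text{the class of the ports }(p,\alpha)\\
(\mathrm M2)&\ang{k,\xi_k}&\op_{k,\lambda}&p\\
(\mathrm M3)&\ang{k,\eta_k}&\op_{k,\lambda}\,\pi&p'\\
(\mathrm M4)&\ang{k,\xi},\ \xi\ne\xi_k,\eta_k&
   \op_{k,\lambda}\,\Delta^*\,\cl_{k,\lambda,\alpha,\alpha'}&\ang{k+1,\xi}\\
(\mathrm M5)&(p,\alpha)&\cl_{k,\lambda,\alpha,\alpha'}&\ang{k+1,\xi_k}\\
(\mathrm M6)&(p',\alpha')&\rho\,\cl_{k,\lambda,\alpha,\alpha'}&\ang{k+1,\eta_k}\\
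(\mathrm M7)&\ang{\nu,\xi}&s\in T_N&\ang{0,\xi s}\\
(\mathrm M8)&(\qW_{e,\sigma,t},\text{pass})&\gamma\in\Gamma&
   \qW_{e,\sigma,\gamma^\sigma}
\end{array}
\]
All these languages are finite unions of products of letters, $a^*$ and
$\Delta^*$, so they are star-free. At queries and at the ports $\ang{k,\xi}$,
disjointness and prefix-freeness are immediate. At a port $(p,\alpha)$ with $p$
a window query, every move reads one letter. At the other ports $(p,\alpha)$,
every move ends at its first closing letter. In both cases the last letter
determines the target, by $(\star)$. So this is a switching system. Its
alphabet, ports and classes do not depend on $n_0$.

\begin{lem}\label{lem:accept}
If the machine accepts $n_0$, the system has a good solution.
\end{lem}
\begin{proof}
Let $T$ exceed all counter values in the computation. Give a cell with values
$(n,m)$ the \emph{weight} $\min(n,T)$. On this cell, let $\qR_e$ return the set
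of states $q$ of side $e$ such that $(q,n,m)$ occurs in the computation. On
$X\gamma X'$, let $\qC_e$ return the comparison of the weights of $X$ and $X'$,
together with the answer of $\qR_e$ on $X$. Let a window query return the
comparisons of consecutive weights, and let copies answer as their originals do.

This assignment satisfies all links. Only (L5) needs comment. Let $X$ and $X'$
have values $(n,m)$ and $(n',m')$, so that the guest reads a cell with values
$(m,n')$. If $S\neq\emptyset$, then $n<T$, and equal weights force $n'=n$, as
required. The set of words with a given answer is a finite union of products of
letters and $a^*$. So the assignment defines a solution.

Take a periodic run on $\cdots uuu\cdots$ and its translate, and suppose that
they do not meet.

\emph{Case 1: $u$ has only data letters.} The run alternates between (M1) and
(M8). It therefore consists of passing window queries with one fixed $e$ and
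$\sigma$, and so does its translate. The word has the form
$\cdots Y_k\gamma_kY_{k+1}\cdots$ with $Y_k\in X_e$. The $\gamma_k$ are exactly
the letters that follow $\#_{1-e}$, so both runs use this decomposition. If both
applied (M8) to the same $\gamma_k$, they would meet. Hence every factor
$Y_k\gamma_kY_{k+1}$ lies inside a passing window of one of the two runs. The
weights of the $Y_k$ are then strictly monotone, which is impossible.

\emph{Case 2: $u$ has another letter.} In a run, a closing letter is followed by
an opening letter or by a letter of $T_N$, and the latter by an opening letter.
So opening letters occur infinitely often. Just before $\op_{k,\lambda}$ the two
runs are at ports $\ang{k,\xi}$ and $\ang{k,\xi'}$, with $\xi\ne\xi'$. Let $p$
and $p'$ be the host and guest of $\lambda$. After $\op_{k,\lambda}$ come data
letters and then a closing letter. A run that takes (M3) performs the query
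$p'$, and then takes (M5) or (M6). A run that takes (M2) performs $p$, then
possibly further window queries if $p$ is a window query, and then takes (M5) or
(M6).

Suppose that $\{\xi,\xi'\}\neq\{\xi_k,\eta_k\}$. One run takes (M4), so the
closing letter carries the same $k$ and $\lambda$. By $(\star)$, a run that took
(M2) must finish with (M5), and a run that took (M3) must finish with (M6). Thus
both runs reach stage $k+1$ on their old tracks. At stage $\nu$ they pass to
stage $0$, on distinct tracks since they do not meet. They therefore eventually
reach an opening letter $\op_{k,\lambda}$ at which
$\{\xi,\xi'\}=\{\xi_k,\eta_k\}$.

Let $\cl_{k',\lambda',\alpha,\alpha'}$ be the next closing letter. As the runs
do not meet, one finishes with (M5) and the other with (M6). So $\lambda'$ joins
$p'$ to the last query performed by the run that took (M2). Either that query is
$p$, or it and $p$ are both window queries. By $(\star)$ it is $p$ in either
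case, and $\lambda'=\lambda$. The run that took (M3) therefore finishes with
(M6). It shows that the intervening data word is
$w_0ww_1\in\pi\dom(p')\rho$, and that $p'$ answers $\alpha'$ on $w$. This word
lies in the prefix-free set $\dom(p)$, so the other run reads it in a single
query, with answer $\alpha$. But $(\alpha,\alpha')$ violates $\lambda$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:reject}
If there is an admissible context, the machine does not reject $n_0$.
\end{lem}
\begin{proof}
Let $d_b$ be the states of Lemma~\ref{lem:shape}. By part (1) of that lemma,
each move from $b$ to a singleton class $\{b'\}$ leads from $d_b$ to $d_{b'}$.
By the same part we can choose an assignment such that
$d_p\cdot w=d_{(p,\alpha)}$ whenever $p$ answers $\alpha$ on $w$.

\emph{Step 1: the assignment satisfies every link.} Suppose that it violates
$\lambda$ on the host word $w$, with answers $(\alpha,\alpha')$. Put
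\[
u_s=s\prod_{k=0}^{\nu-1}\op_{k,\lambda}\;w\;\cl_{k,\lambda,\alpha,\alpha'}.
\]
The $k$th factor takes every track from stage $k$ to stage $k+1$. Track $\xi_k$
uses (M2), (M1), (M5), track $\eta_k$ uses (M3), (M1), (M6), and the others use
(M4). Hence $d_{\ang{\nu,\xi}}\cdot u_s=d_{\ang{\nu,\xi s}}$. These $N$ states
are distinct by Lemma~\ref{lem:shape}(2), since the letter
$\mathrm{id}\in T_N$ exits from them to different classes. So the automaton
contains $Q_N$, contrary to admissibility.

\emph{Step 2: for every cell $X\in X_e$ there is $\gamma\in\Gamma$ such that
$\qC_e$ returns the comparison $=$ on $X\gamma X$.} Suppose not, so that each
$\gamma$ receives $<$ or $>$. Either every $t\in J$ is the first entry of a
letter that receives $<$, or there is a $t_0$ such that all letters $(t_0,t)$
receive $>$. In both cases there are $\sigma\in\{<,>\}$ and letters $\gamma_t$,
for $t\in J$, such that $\gamma_t^\sigma=t$ and $\gamma_t$ receives $\sigma$.
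Write $\qW_t$ for $\qW_{e,\sigma,t}$. By (L6), $\qW_t$ passes on every word that
consists of $t$ copies of $X$ separated by these letters. For $s\in T_N$ and
$\xi\in[N]$, put
\[
v_s=\prod_{\xi=1}^N\gamma_{N-\xi+\xi s}\,X,\qquad
u_s=v_s\,(\gamma_NX)^N,\qquad
d_\xi=d_{\qW_N}\cdot X(\gamma_NX)^{N-\xi}.
\]
Read $u_s$ from $d_\xi$. The first $\xi-1$ cells complete a window of $N$ cells,
which passes. The next letter leads to $d_{\qW_t}$, where $t=N-\xi+\xi s$. This
window consists of the last $N-\xi+1$ cells of $v_s$ and the following $\xi s-1$
cells, and it passes too. The next letter is $\gamma_N$, which leads to
$d_{\qW_N}$, and what remains is $X(\gamma_NX)^{N-\xi s}$. So
$d_\xi\cdot u_s=d_{\xi s}$.

Along the word $\gamma_NX\gamma_NX\cdots$, the first exit from
$d_1=d_{(\qW_N,\mathrm{pass})}$ comes after $\gamma_N$. For $\xi>1$, the first
exit from $d_\xi$ comes after $(\gamma_NX)^{\xi-1}$. By
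Lemma~\ref{lem:shape}(2) the $d_\xi$ are distinct, and again the automaton
contains $Q_N$.

\emph{Step 3: if $(q,n,m)$ occurs in the computation and $q$ has side $e$, then
for some $\gamma$ the answer of $\qR_e$ on $X=a^n\#_e\gamma a^m\#_{1-e}$
contains $q$.} The initial configuration is covered by (L1). Zero branches,
increments and decrements preserve the claim, with the same $\gamma$, by (L2)
and (L3). For a swap from $q$ to $q'$, Step~2 gives $\gamma'$ such that $\qC_e$
returns $=$ on $X\gamma'X$. By (L4) and (L5), the answer of $\qR_{1-e}$ on the
middle factor $a^m\#_{1-e}\gamma'a^n\#_e$ contains $q'$. This proves the claim
by induction.

No answer contains the rejecting state, so the machine does not reach it.
\end{proof}

\subsection{The dichotomy}

\begin{thm}\label{thm:undecidable}
Let $\V$ be a class of traced Cartesian categories that is not an iteration
class. Then there are a finite signature, a rule and a graph $G$ such that the
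set $\{H\mid G\Rightarrow_\V H\}$ is undecidable. Moreover, no computable
function of $H$ bounds the size of a smallest witness.
\end{thm}
\begin{proof}
The construction gives a fixed rule, a fixed $G$, and a graph $H(n_0)$
computable from $n_0$. If the machine accepts $n_0$, then
$G\Rightarrow_\Con H(n_0)$ by Lemmas~\ref{lem:accept} and~\ref{lem:good}, and
hence $G\Rightarrow_\V H(n_0)$. If it rejects $n_0$, then there is no such step,
by Lemmas~\ref{lem:admissible} and~\ref{lem:reject}. A decision procedure would
therefore separate the accepted inputs from the rejected ones. So would a
computable bound, by a search for an admissible context within that bound.
\end{proof}

\begin{thm}\label{thm:main}
For any class $\V$ of traced Cartesian categories, the following are equivalent.
\begin{enumerate}
\item Every member of $\V$ is an iteration category.
\item For every rule, every step $G\Rightarrow_\V H$ has a witness with at most
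$(|G|+2)(|H|+2)$ internal nodes.
\item For every rule, a computable function of $G$ and $H$ bounds the size of a
smallest witness.
\item For every rule, $\Rightarrow_\V$ is decidable in polynomial time.
\item For every rule, $\Rightarrow_\V$ is decidable.
\end{enumerate}
\end{thm}
\begin{proof}
If $\V$ is trivial, then a context with one blank node witnesses a step between
any two graphs $m\to n$, and all five statements hold. Otherwise (1) implies (2)
and (4) by Theorem~\ref{thm:iteration}. These imply (3) and (5) respectively,
and each of those implies (1) by Theorem~\ref{thm:undecidable}.
\end{proof}

\section{Case studies}

\subsection{Finite sets of fixpoint laws}
One might hope to restore decidability by adding a few laws to the traced
Cartesian axioms, such as $\mu x.f(f(x))=\mu x.f(x)$. This cannot work.

\begin{cor}\label{cor:finite}
Let $E$ be a finite set of equations between graphs with the same unfolding. Let
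$\V$ be the class of traced Cartesian categories in which they hold under all
interpretations. Then $\Rightarrow_\V$ is undecidable for some rule.
\end{cor}
\begin{proof}
By the proof of Lemma~\ref{lem:automata}(1), $E$ follows from finitely many
identities $I_N$. \'Esik~\cite{Esik17} proved that the identities of a family of
automata axiomatise iteration categories over the Conway identities only if
every finite simple group divides the monoid of some automaton in the family. No
finite family has this property, so $\V$ is not an iteration class.
\end{proof}

\subsection{Digital circuits}
The sequential circuits of~\cite{GKS}, which form the main case study
of~\cite{GK}, denote monotone stream functions, with feedback given by the least
fixpoint. Least fixpoints satisfy the identities of iteration
categories~\cite{BEbook}, so Theorem~\ref{thm:iteration} applies. The equations
particular to gates and delays remain rewrite rules. Copying, discarding,
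unrolling and rolling up of subcircuits are all absorbed into the reduced graph.
For a fixed finite set of rules, a claimed rewrite modulo all these operations
can be checked in polynomial time, and the check produces its context.

\section{Conclusion, related and further work}

We have extended the rewriting theorem of Ghica and Kaye~\cite{GK} from traced
comonoid structure to traced Cartesian structure, and shown that the extension
is effective for all rules precisely for iteration categories.

The descriptions of equality on which we rely are due to Bloom and
\'Esik~\cite{BEbook} and to Bern\'atsky and \'Esik~\cite{BerE}. The identities
associated with automata and groups are \'Esik's~\cite{Esik99,Esik17}.
Lemma~\ref{lem:obs} is a form of the maximality of the theory of iteration
studied by Simpson and Plotkin~\cite{SP}. These results compare two given terms,
whereas ours concern the existence of a context.

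Rewriting of regular trees has been studied as rational term
rewriting~\cite{CG,AK}. There a step contracts a regular set of redexes, whose
substitutions may differ, and Mochizuki and Aoto~\cite{MA} decide such steps for
a restricted class of rules. Here, as in~\cite{GK}, the rule occurs once in the
context, although that occurrence may be shared, may lie on a cycle, and may
have several outputs. Hamana~\cite{Hamana} rewrites cyclic data modulo
bisimulation, using a particular system of rules for folds.

Two questions remain open. Theorem~\ref{thm:conway} does not cover steps by
one-output rules that preserve the unfolding. Also, our undecidability proof
relies on the rule occurring only once, so it does not settle whether parallel
steps are decidable modulo the Conway identities.

\end{document}
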